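\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{amscd}

\title{On the weights of log canonical singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Sk}{\operatorname{Sk}}
\newcommand{\Hdg}{\operatorname{Hdg}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bP}{\mathbb P}
\newcommand{\bD}{\mathbb D}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{step}{Step}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notation}{Notation}
\newtheorem{say}[thm]{}

\begin{document}

\begin{abstract}
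Ishii and Fujino determined the weight of the top degree cohomology of the essential divisor of an isolated log canonical singularity with index one. We extend their theorem to all log canonical pairs and to all degrees. The weights are computed by sheaves of holomorphic forms on a compact space of log canonical semivaluations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(X,\Delta)$ be a log canonical pair of dimension $n\geq 2$ and let $P\in X$ be a closed point which is an lc center. On a dlt blow-up we choose a minimal stratum $S$ over $P$, the \emph{source} of $P$, and set
$$
\mu=\dim S,\qquad d=n-1-\mu .
$$
The cohomology of the link $L$ of $P$ in $X$ carries a mixed Hodge structure. We study the spaces
$$
T^{p,q}=\Gr^W_q\Gr^0_FH^{p+q}(L,\bC)
$$
and their dimensions $t^{p,q}$.

Suppose for a moment that $\Delta=0$ and that $P\in X$ is isolated with index one. Then $\Gr_F^0H^k(L,\bC)\simeq H^k(E,\cO_E)$, where $E$ is the essential divisor. The main theorem of \cite{F}, which Fujino credits first to Ishii, says that $P\in X$ is of type $(0,\mu)$ in the sense of \cite{I} (see \cite[Theorem 5.5]{F}). This means that $T^{d,\mu}\simeq\bC$ is the only nonzero $T^{p,q}$ with $p+q=n-1$. For $\mu=0$, Fujino also computes the other degrees from the dual complex of $E$ (see \cite[Theorem 4.12]{F}).

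We drop the three assumptions on the singularity, and treat every degree and every $\mu$. Let $\Sk(P)$ be the closure of the set of normalized lc places over $P$ in the space of semivaluations of $\cO_{X,P}$. It carries sheaves $\cF^q$, whose stalk at $v$ is $H^q(R,\cO_R)$ for a smooth projective model $R$ of the residue field of $v$. Our main result is that
$$
T^{p,q}\simeq H^p(\Sk(P),\cF^q)
$$
for \emph{all} $p$ and $q$ (cf.~Theorem \ref{main}). Each stalk of $\cF^q$ embeds in $H^q(S,\cO_S)$. It follows that the weights $q$ of $\Gr^0_FH^k(L,\bC)$ satisfy
$$
\mu-(n-1-k)\leq q\leq\mu ,
$$
and that the Hodge structures which contribute all come from $S$ (cf.~Corollary \ref{range}). For $k=n-1$ the two bounds coincide, as in the theorem of Ishii and Fujino. We also obtain a criterion for Cohen--Macaulayness (cf.~Corollary \ref{CM}).

The formula comes with a structure theorem for $\cF^q$ on the dense open subset $\Gamma\subset\Sk(P)$ of valuations. There, the local cohomology of $\cF^q$ is concentrated in degree $d$, and $\cF^q$ is determined by the strata of dimensions $\mu$ and $\mu+1$ (cf.~Theorem \ref{structure}). If $P$ is the only non-klt point, then $\Gamma=\Sk(P)$ is the dual complex. In that case the formula reduces to Deligne's spectral sequence, and the new information is the structure theorem.

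For a general pair the group $\Gr^0_FH^{n-1}(L,\bC)$ may vanish. We show that a canonical twist of it is always one-dimensional of weight $\mu$ (cf.~Theorem \ref{top}). Thus $\mu$ has a Hodge theoretic description for every lc pair. Finally, the bounds above are optimal for all $n$ and $\mu$, even among isolated singularities with index one. For these we find all linear relations among the $t^{p,q}$ (cf.~Theorem \ref{isolated} and Proposition \ref{sharp}).

Let us describe the closest earlier work. Chou \cite{C} extended Fujino's computation of depth to isolated lc centers. The theory of sources is due to Koll\'ar \cite{K}. Koll\'ar and Xu \cite{KX} proved the case $q=0$ of Proposition \ref{purity}. They also showed that lc centers dominate the base of the maximal rationally connected fibration, which gives another proof of Corollary \ref{inj} (1). The idea of multiplying by a logarithmic form and following Deligne's splitting appears in Harder's work \cite{H} on log symplectic pairs.

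Park \cite{P1,P2} studied lc centers through the simple factors of a mixed Hodge module which meet its lowest Hodge piece, in particular for hypersurfaces. Section \ref{sec-hodge} follows his method. Our top degree result is close to his work and to Olano's \cite{O}; see \cite{BFMT} for the relation between sources and limit Hodge structures. The description of weight zero cohomology by valuations goes back to Berkovich \cite{Be} and Thuillier \cite{T}, and skeletons of pairs are studied in \cite{MMS}. Burke \cite{Bu} extends birational invariants to singular varieties by hyperresolutions, as we do in Lemma \ref{compare}, and treats varieties of klt type.

The paper is arranged as follows. Section \ref{sec2} collects facts on lc centers, Hodge modules, and valuations. Section \ref{sec3} proves a purity theorem for projective dlt pairs with torsion log canonical divisor. Section \ref{sec4} contains the formula for $T^{p,q}$. In Section \ref{sec5} we return to Ishii's invariant and to isolated singularities.

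\begin{notation}
The ground field is $\bC$, varieties are quasi-projective, and boundaries have rational coefficients. Our terminology is that of \cite{KM}, except that $X$ itself counts as an lc center of $(X,\Delta)$. The lc centers of a dlt pair are called its \emph{strata}. A variety mapping to $X$ is \emph{over $P$} if its image is $P$. We take $X$ affine and write $\mathfrak m$ for the ideal of $P$. We abbreviate simple normal crossing to \emph{snc}.
\end{notation}

\section{Preliminaries}\label{sec2}

\subsection{Lc centers and their sources}

\begin{say}\label{centers}
For an lc center $Z$ of $(X,\Delta)$, let $\partial Z$ be the union of the lc centers strictly contained in $Z$, and put $Z^\circ=Z\setminus\partial Z$. An intersection of lc centers is a union of lc centers \cite[Theorem 9.1]{F2}. The variety $Z^\circ$ is normal with rational singularities \cite[Theorem 7.2]{FG}.

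The strata of a dlt pair $(V,\Delta_V)$ are the connected components of the intersections of components of $\lfloor\Delta_V\rfloor$. They are dlt by adjunction, so they have rational singularities \cite[Section 4.2]{K}. A \emph{thrifty resolution} $(Y,D)\to(V,\Delta_V)$ is a projective log resolution which is an isomorphism over the generic points of all strata, with $D$ the strict transform of $\lfloor\Delta_V\rfloor$. The strata of $(Y,D)$ correspond bijectively to those of $(V,\Delta_V)$ and resolve them.
\end{say}

\begin{say}\label{kollar}
We fix a dlt blow-up $(X',\Delta')\to(X,\Delta)$ (see \cite[Theorem 2.8]{F}). For an lc center $Z$, let $\mu(Z)$ be the least dimension of a stratum of $(X',\Delta')$ with image $Z$. A stratum over $P$ is a projective dlt pair $(V,\Delta_V)$ with $K_V+\Delta_V\sim_\bQ0$. We need the following results of Koll\'ar \cite[4.37, 4.40, 4.42]{K}.
\begin{itemize}
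\item[(K1)] If $P$ is an lc center, then every stratum whose image contains $P$ contains a stratum over $P$, and the minimal strata over $P$ are birational. Hence $\mu(Z)>\mu(P)$ for every lc center $Z\supsetneq P$.
\item[(K2)] Let $(V,\Delta_V)$ be projective and dlt with $K_V+\Delta_V\sim_\bQ0$. Its minimal strata have a common dimension $s$. A stratum $C$ of dimension $s+1$ contains one or two of them. If it contains two, they are rational sections of a birational $\bP^1$-fibration structure on $C$, and $C$ is called a \emph{$\bP^1$-link}. Any two minimal strata of $V$ are joined by a chain of $\bP^1$-links. Likewise, any two minimal strata of $X'$ over $P$ are joined by $\bP^1$-links over $P$.
\item[(K3)] Let $V\to Z_V\to X$ be the Stein factorization of a stratum of $X'$. The inverse image in $Z_V$ of an lc center of $(X,\Delta)$ is a union of images of strata of $V$.
\end{itemize}
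\end{say}

\subsection{The lowest Hodge piece}\label{sec-hodge}

We use mixed Hodge modules \cite{S2} with right $\mathcal D$-modules. We write $\bQ_Y$ for the constant object, $\cH^k$ for cohomology modules, $\bD$ for duality, and $H^k_P(K)=\cH^ki_P^!K$, where $i_P$ is the inclusion of $P$. The resulting mixed Hodge structures agree with Deligne's, and $\Gr^F_0\operatorname{DR}\bQ_Y$ is the Du Bois complex $\underline\Omega^0_Y$ \cite{S4}.

\begin{say}\label{eff}
A mixed Hodge module $N$ is \emph{effective} if $F_{-1}\bD N=0$. On effective modules,
$$
\Phi(N)=F_0\bD N
$$
is an exact contravariant functor to coherent sheaves. On a point it is the dual of $\Gr^0_F$. If $N$ is simple, then $\Phi(N)$ is zero or torsion-free on $\Supp N$ \cite{S3}. We call $N$ \emph{negligible} if $F_0\bD N=0$. A complex is effective, or negligible, if all its cohomology modules are. By duality, an effective complex $K$ is negligible if and only if $\Gr_0^F\operatorname{DR}K=0$.

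Both properties are preserved by $g_*$ and $g_!$ for every morphism $g$ \cite[Lemma 3.4]{P1}. By the localization triangles, they are preserved by $i^*$ and $i^!$ for closed embeddings $i$. In particular every $\bQ_Y$ is effective. A morphism with negligible cone is called an \emph{equivalence}. It induces isomorphisms on $\Gr^W_q\Gr^0_FH^k_P$ for all $q$ and $k$.
\end{say}

\begin{lem}\label{rat}
Let $Y$ be an irreducible variety with rational singularities.
\begin{itemize}
\item[(1)] If $\pi:Y'\to Y$ is projective and birational and $Y'$ has rational singularities, then $\bQ_Y\to\pi_*\bQ_{Y'}$ is an equivalence.
\item[(2)] Let $g:Y\to X$ be projective. If $Y$ is over $P$, then $\Gr^0_FH^k_P(g_*\bQ_Y)=H^k(Y,\cO_Y)$, and it has weight $k$. Otherwise this space is zero.
\end{itemize}
\end{lem}

\begin{proof}
Rational singularities are Du Bois. So $\Gr^F_0\operatorname{DR}$ turns the morphism in (1) into an endomorphism of $\cO_Y$. It is invertible outside codimension two, hence everywhere. For (2) we may now assume that $Y$ is smooth, of dimension $m$. The first case is clear. In the second, $H^k_P(g_*\bQ_Y)=H_{2m-k}(g^{-1}(P))(-m)$, and $\Gr^0_F$ vanishes because $\dim g^{-1}(P)<m$.
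\end{proof}

\begin{lem}\label{point}
Let $K$ be an effective complex on $X$. Then $\Gr^W_w\Gr^0_FH^k_P(K)$ is naturally dual to the space of sections of $\Phi(\Gr^W_w\cH^kK)$ supported at $P$.
\end{lem}

\begin{proof}
Let $N$ be simple and effective with $\Supp N\neq\{P\}$. We claim that $i_P^!N$ is negligible. Choose $t\in\mathfrak m$ not vanishing identically on $\Supp N$, let $i$ be the inclusion of $\{t=0\}$, and put $M=\bD N$. Then $\bD i^!N=i^*M$ is the cone of
$$
\mathrm{can}:\psi_{t,1}M\to\phi_{t,1}M,
$$
which is surjective. By definition, $F_0\psi_{t,1}M$ is a subquotient of $F_{-1}$ of the direct image of $M$ under the graph embedding \cite[5.1.3, 5.1.4]{S1}, so it is zero. Thus $i^!N$ is negligible, and the claim follows from \ref{eff}.

Consequently $H^k_P(N)$ is negligible for $k\neq0$ and every effective module $N$. So the functor $N\mapsto\Gr^W_w\Gr^0_FH^0_P(N)$ is exact, and its value on $\cH^kK$ is the space in the statement. It kills every simple module except those of weight $w$ supported at $P$. Hence this space is $\Gr^0_F$ of the summand of $\Gr^W_w\cH^kK$ supported at $P$. By torsion-freeness, $\Phi$ of the other summands has no sections supported at $P$.
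\end{proof}

\subsection{Holomorphic forms on residue fields}

Let $Y^\an$ be the Berkovich space of $Y$ for the trivial absolute value on $\bC$. A point $v$ consists of a scheme point of $Y$ and a real valuation of its residue field which is trivial on $\bC$. We write $k(v)$ for the residue field of this valuation. The space $Y^\an$ is locally compact Hausdorff, and proper morphisms induce proper maps. If $Y$ is projective over $X$, then $]Y[$ denotes the open subset of $Y^\an$ of points which have a center over $P$.

\begin{say}[The sheaves $\cF^q$]\label{sheaf}
Consider a morphism $\varphi:Y_0\to\bP^N$ from an open subset of $Y$, a smooth closed subvariety $R\subset\bP^N$, and $\alpha\in H^0(R,\Omega^q_R)$. Each $v\in Y_0^\an$ gives a reduction map $\varphi_v:\operatorname{Spec}k(v)\to\bP^N$. The set of $v$ for which $\varphi_v$ factors through $R$ is defined by strict inequalities, so it is open. On it we have the family of forms
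$$
v\mapsto\varphi_v^*\alpha\in\Omega^q_{k(v)/\bC}.
$$
The families which are locally of this kind form a sheaf of vector spaces; for sums, use the Segre embedding. We define $\cF^q$ to be its complex conjugate. Note that $\cF^0=\bC$, and that $\cF^q$ is invariant under rescaling of valuations.

A germ at $v$ is determined by its value at $v$. Indeed, suppose that $\varphi_v^*\alpha=0$, and let $R_0$ be the closure of the image of $\varphi_v$. Pull-back of forms along field extensions is injective in characteristic zero. So $\alpha$ vanishes on a resolution of $R_0$, and hence at every field-valued point of $R_0$. The points which reduce into $R_0$ form a neighborhood of $v$, and the family is zero there.

Every morphism $\operatorname{Spec}k(v)\to\bP^N$ is some $\varphi_v$, as we see by lifting its coordinates. Thus $\cF^q_v$ is the conjugate of the space of forms on $k(v)$ which come from smooth projective varieties. In particular:
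\begin{itemize}
\item[(a)] A morphism $g:Y'\to Y$ induces an injection $(g^\an)^{-1}\cF^q\to\cF^q$, which is bijective if $g$ is an immersion.
\item[(b)] If $k(v)$ is purely transcendental over the function field of a smooth projective variety $R$, then $\cF^q_v=H^q(R,\cO_R)$.
\item[(c)] For a smooth projective subvariety $R\subset Y$, each element of $H^q(R,\cO_R)$ defines a section of $\cF^q$ on the open set of points with center in $R$.
\end{itemize}
\end{say}

\begin{say}[Cone complexes]\label{cones}
Let $(Y,D)$ be an snc pair with $D=\sum D_i$ reduced. Let $V$ be a component of $\bigcap_{i\in I}D_i$. Each $a\in(0,\infty]^I$ defines a monomial semivaluation centered at the generic point of $V$. Its residue field is purely transcendental over $\bC(V)$. These pieces $(0,\infty]^I$, one for each stratum, form a compact subset $\overline{\mathcal C}(Y,D)\subset Y^\an$ (cf.~\cite{T}). The points with finite weights form the cone complex $\mathcal C(Y,D)$. Giving each stratum its induced boundary $D_V$, we have
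$$
\overline{\mathcal C}(Y,D)=\coprod_V\mathcal C(V,D_V),\qquad
\overline{\mathcal C}(Y,D)\cap V^\an=\overline{\mathcal C}(V,D_V).
$$
The rational rays of $\mathcal C(Y,D)$ correspond to the lc places of $(Y,D)$. Together with the origin, they are dense in $\overline{\mathcal C}(Y,D)$.

If $V$ is projective, then $\cF^q$ is constant with value $H^q(V,\cO_V)$ on the piece of $V$, by (b) and (c). The generization maps to the pieces of the strata $V'\subset V$ are the restriction maps.
\end{say}

\section{Purity for dlt pairs with torsion log canonical divisor}\label{sec3}

Throughout this section $(V,\Delta_V)$ is a projective dlt pair of dimension $m$ with $K_V+\Delta_V\sim_\bQ0$, and $s$ is the dimension of its minimal strata. Let $V^{(c)}$ be the disjoint union of the strata of codimension $c$.

\begin{prop}\label{purity}
For every $q$, the complex of alternating restrictions
$$
0\to H^q(V,\cO)\to H^q(V^{(1)},\cO)\to\cdots\to H^q(V^{(m-s)},\cO)\to0
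$$
is exact except possibly at $H^q(V^{(m-s)},\cO)$.
\end{prop}

\begin{proof}
Take a thrifty resolution $g:(Y,D)\to(V,\Delta_V)$ and put $U=Y\setminus D$. The complex does not change if we use the strata of $(Y,D)$. Write
$$
K_Y+D+B-A=g^*(K_V+\Delta_V),
$$
where $B\geq0$, $\lfloor B\rfloor=0$, and $A$ is effective, integral, and exceptional. Put $\mathcal L=\cO_Y(A-D-K_Y)$, so that $\mathcal L\sim_\bQ B$.

\setcounter{step}{0}
\begin{step}
We claim that the inclusion $\mathcal L^{-1}\subset\mathcal L^{-1}(A)=\omega_Y(D)$ induces isomorphisms on cohomology. By Serre duality, it is enough to prove this for $\cO_Y(-D)\subset\cO_Y(A-D)$. Both sheaves have derived direct image $\cO_V(-\lfloor\Delta_V\rfloor)$. For the first, this follows from \cite[Corollary 2.5]{F} and the rationality of the singularities of $V$. For the second, it follows from Kawamata--Viehweg vanishing, since $A-D\sim_\bQ K_Y+B$.
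\end{step}

\begin{step}
Choose $r\geq2$ with $\mathcal L^r\simeq\cO_Y(rB)$. Let $\pi:Y'\to Y$ be the functorial resolution of the associated normalized cyclic cover, which may be disconnected. \'Etale locally, the cover is the product of a variety with an affine space whose coordinates define $D$. Hence $D'=\pi^*D$ is a reduced snc divisor. Put $U'=Y'\setminus D'$. The cover has quotient singularities, so we have eigensheaf decompositions \cite[Section 3]{EV}
\begin{align*}
R\pi_*\cO_{Y'}&=\bigoplus_{k=0}^{r-1}\mathcal L^{-k}(\lfloor kB\rfloor),\\
R\pi_*\omega_{Y'}(D')&=\bigoplus_{k=0}^{r-1}\omega_Y(D)\otimes\mathcal L^k(-\lfloor kB\rfloor).
\end{align*}
The summands with $k=1$ are $\mathcal L^{-1}$ and $\cO_Y(A)$. Since $h^0(\cO_Y(A))=1$, the canonical section of $\cO_Y(A)$ gives a form $\omega$ which spans an eigenspace of
$$
H^0(Y',\omega_{Y'}(D'))=F^mH^m(U',\bC).
$$

Let $I^{a,b}$ denote Deligne's splitting. It is functorial and compatible with tensor products. We have $F^mH^m(U',\bC)=\bigoplus_bI^{m,b}$, and the Galois group preserves each summand. Therefore $\omega$ lies in a single $I^{m,b}$. Let $S'$ be the inverse image of a minimal stratum of $(Y,D)$. This stratum is not contained in $\Supp(A+B)$. So the residue morphism
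$$
H^m(U')\to H^s(S')(s-m)
$$
sends $\omega$ to a nonzero holomorphic $s$-form. It follows that $\omega\in I^{m,m-s}$.
\end{step}

\begin{step}
Multiplication by $\omega$ restricts to the inclusion $\mathcal L^{-1}\subset\omega_Y(D)$. By Step 1, every element of
$$
F^mH^{m+j}(U,\bC)=H^j(Y,\omega_Y(D))\subset F^mH^{m+j}(U',\bC)
$$
is the cup product of $\omega$ with a class of type $(0,j)$ on $Y'$. Hence
$$
F^mH^{m+j}(U,\bC)\subset I^{m,\,m-s+j}\quad\text{for every } j .
$$

The cohomology of our complex at $V^{(c)}$ is the part of type $(0,q)$ of $H^{c+q}_c(U,\bC)$, by the weight spectral sequence. It is dual to the part of type $(m,m-q)$ of $H^{m+j}(U,\bC)$ with $j=m-c-q$. This vanishes unless $m-q=m-s+j$, that is, unless $c=m-s$.\qedhere
\end{step}
\end{proof}

\begin{cor}\label{inj}
\begin{itemize}
\item[(1)] For every minimal stratum $S$, the restriction $H^q(V,\cO_V)\to H^q(S,\cO_S)$ is injective. It is bijective if $V$ is a $\bP^1$-link.
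\item[(2)] We have $H^q(V,\cO_V)=\varprojlim_CH^q(C,\cO_C)$, where $C$ runs over the strata of dimension at most $s+1$.
\end{itemize}
\end{cor}

\begin{proof}
Assertion (2) is trivial for $m\leq s+1$. For $m\geq s+2$, Proposition \ref{purity} identifies $H^q(V,\cO)$ with the kernel of $H^q(V^{(1)},\cO)\to H^q(V^{(2)},\cO)$. So (2) follows by induction on $m$.

A similar induction shows that $H^q(V,\cO)\to\bigoplus_SH^q(S,\cO)$ is injective. For a $\bP^1$-link, $H^q(\cO)$ is pulled back from the base of the fibration, so the restriction to either section is bijective. By (K2), all the maps $H^q(V,\cO)\to H^q(S,\cO)$ therefore have the same kernel. This kernel must be zero.
\end{proof}

\section{The skeleton of a log canonical singularity}\label{sec4}

\begin{say}\label{skeleton}
Let $(Y,D)$ be a thrifty resolution of $(X',\Delta')$, and let $\Sigma\subset X^\an$ be the image of $\overline{\mathcal C}(Y,D)$. It is compact. It is the closure of the set formed by the trivial valuation and the multiples of the lc places of $(X,\Delta)$, so it does not depend on $Y$. We put
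$$
\Sk(P)=\{v\in\Sigma\mid v(\mathfrak m)=1\}.
$$
This is the closure of the set of the valuations $\operatorname{ord}_E/\operatorname{ord}_E(\mathfrak m)$, where $E$ is an lc place with center $P$. If $P$ is not an lc center, then $\Sigma\,\cap\,]X[$ is empty.

Let $\Gamma\subset\Sk(P)$ be the dense open subset of valuations of $\bC(X)$. It is a union of open simplices $\sigma_V$ of dimension $n-1-\dim V$, indexed by the strata $V$ of $X'$ over $P$. Radial projection identifies it with an open subset of the dual complex of $\lfloor\Delta'\rfloor$. When $P$ is an lc center, let $u:\Gamma_1\to\Gamma$ be the inclusion of the union of the simplices of dimension $d$ and $d-1$. By (K2), $\Gamma_1$ is a connected $d$-manifold, possibly with boundary.
\end{say}

We first describe the part of $\Sigma$ which lies over a given lc center.

\begin{lem}\label{model}
Let $Z$ be an lc center. There are a projective birational morphism $Z'\to Z$ and a reduced divisor $D'$ such that $(Z',D')$ is dlt, $D'$ is the inverse image of $\partial Z$, and
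$$
\Sigma\cap(Z^\circ)^\an=\mathcal C(\widetilde Z,\widetilde D)
$$
for a thrifty resolution $(\widetilde Z,\widetilde D)$ of $(Z',D')$.
\end{lem}

\begin{proof}
Let $\mathcal V$ be the finite set of strata of $(Y,D)$ with image $Z$. By \ref{cones}, $\Sigma\cap(Z^\circ)^\an$ consists of the restrictions to $\bC(Z)$ of the valuations in $\mathcal C(V,D_V)$ for $V\in\mathcal V$.

\setcounter{step}{0}
\begin{step}
Let $\nu:Z^\nu\to Z$ be the normalization. If $Z=X$, we put $B=\Delta$ and $M=0$, and pass to Step 2. Otherwise \cite[Theorem 1.2, Definition 1.3]{FH} gives a generalized lc pair $(Z^\nu,B+M)$ such that the log discrepancy of a prime divisor $Q$ over $Z$ is $\inf_E\alpha_{Q,E}$. Here $E$ runs over the lc places of $(X,\Delta)$ with center $Z$. The number $\alpha_{Q,E}$ is the lc threshold, over the generic point of $Q$, of the pull-back of $Q$ with respect to the sub-pair $(E,\Delta_E)$ given by adjunction.

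Each such $E$ is monomial with center some $V\in\mathcal V$, and every $V\in\mathcal V$ occurs. Taking residues in monomial coordinates, we see that $(E,\Delta_E)$ is crepant birational over $V$ to the product of the sub-pair $(V,\Delta_V)$ with copies of $(\bP^1,0+\infty)$. So $\alpha_{Q,E}$ equals the same threshold for $(V,\Delta_V)$, and the infimum is attained. The restriction of a divisorial valuation to a subfield is trivial or divisorial. We conclude that, up to scaling,
\begin{itemize}
\item[($*$)] the lc places of $(Z^\nu,B+M)$ are exactly the nontrivial restrictions of the lc places of the pairs $(V,D_V)$ with $V\in\mathcal V$.
\end{itemize}
The center on $Z$ of such a restriction is the image of a stratum, so it lies in $\partial Z$. Conversely, fix $V\in\mathcal V$. By (K3), every point of $\nu^{-1}(\partial Z)$ lies in the image of a stratum of $V$ which maps into $\partial Z$. Hence the non-klt locus of $(Z^\nu,B+M)$ is $\nu^{-1}(\partial Z)$.
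\end{step}

\begin{step}
Take a $\bQ$-factorial generalized dlt model $(Z_1,B_1+M_1)$ (see \cite[2.13]{Bi}), and put $D_1=\lfloor B_1\rfloor$. The pair $(Z_1,B_1-D_1+M_1)$ is generalized klt and is birational over $Z^\nu$. So its minimal model program over $Z^\nu$ with scaling ends with a minimal model $Z_2$ \cite[Lemma 4.4]{BZ}. Let $D_2$ be the transform of $D_1$.

The divisor $-D_2$ is nef over $Z^\nu$, so $D_2$ is a union of fibers \cite[Lemma 3.39]{KM}. It is also the non-klt locus of the crepant pair $(Z_2,B_2+M_2)$. Thus $D_2$ is the inverse image of $\partial Z$. Let $(Z',B'+M')$ be a $\bQ$-factorial generalized dlt model of $(Z_2,B_2+M_2)$, and put $D'=\lfloor B'\rfloor$. Since $D_2$ is $\bQ$-Cartier and only lc places are extracted, $D'$ is the inverse image of $D_2$. The pair $(Z',D')$ is dlt and has the same lc places as $(Z^\nu,B+M)$.

Both $\Sigma\cap(Z^\circ)^\an$ and $\mathcal C(\widetilde Z,\widetilde D)$ are closed in $(Z^\circ)^\an$. By ($*$), which is trivial for $Z=X$, the multiples of these lc places together with the trivial valuation are dense in both. So the two sets are equal.\qedhere
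\end{step}
\end{proof}

\begin{thm}\label{structure}
Assume that $P$ is an lc center, with source $S$.
\begin{itemize}
\item[(1)] Every stalk of $\cF^q$ on $\Sk(P)$ embeds in $H^q(S,\cO_S)$, and $H^p(\Sk(P),\cF^q)=0$ for $p>d$.
\item[(2)] On the interior of $\Gamma_1$, the sheaf $\cF^q$ is a local system with fiber $H^q(S,\cO_S)$. Moreover, $\cF^q|_\Gamma\simeq u_*(\cF^q|_{\Gamma_1})$.
\item[(3)] We have $H^p_{\{v\}}(\Gamma,\cF^q)=0$ for every $v\in\Gamma$ and $p\neq d$.
\end{itemize}
\end{thm}

\begin{proof}
A point $v\in\Sk(P)$ is the image of a point $v'\in\overline{\mathcal C}(Y,D)$ whose center is a stratum $V$ over $P$. By \ref{sheaf} and Corollary \ref{inj},
\begin{equation}\label{embed}
\cF^q_v\subset\cF^q_{v'}=H^q(V,\cO_V)\subset H^q(S,\cO_S).
\end{equation}
The value group of $v'$, and hence that of $v$, has rational rank at most $n-\mu=d+1$. A monomial cone of dimension $k$ contains valuations of rational rank $k$. So, by Lemma \ref{model}, $\Sk(P)$ has a finite filtration by closed subsets whose differences are open simplices of dimension at most $d$. This proves (1).

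On $\Gamma$, the sheaf $\cF^q$ is the cellular sheaf $\sigma_V\mapsto H^q(V,\cO_V)$, by \ref{cones}. The stalk of $u_*(\cF^q|_{\Gamma_1})$ along $\sigma_V$ is the inverse limit in Corollary \ref{inj} (2). Thus (2) follows from Corollary \ref{inj}.

The local cohomology at $v\in\sigma_V$ is the compactly supported cohomology of the open star of $\sigma_V$. It is computed by the complex of Proposition \ref{purity}, starting in degree $\dim\sigma_V$. Since $\dim\sigma_V+\dim V-\mu=d$, we obtain (3).
\end{proof}

\begin{say}
We now fix $q$. For a reduced scheme $Y$ projective over $X$ and a closed subset $T\subset Y$, put
$$
\Hdg^p(Y,T)=\Gr^W_q\Gr^0_FH^{p+q}_P(g_!\bQ_{Y\setminus T}),
$$
where $g:Y\setminus T\to X$ is the structure map. We omit $T$ when it is empty. These groups satisfy excision and fit into long exact sequences of triples.
\end{say}

\begin{lem}\label{compare}
Consider a commutative diagram of reduced projective $X$-schemes, indexed by a finite partially ordered set. For the closed embeddings $T\subset Y$ in the diagram there are maps
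$$
\tau:\Hdg^p(Y,T)\to H^p_c\bigl(\,]Y[\,\setminus T^\an,\cF^q\bigr)
$$
which commute with pull-backs and connecting homomorphisms. If $Y$ is smooth and over $P$, $T=\emptyset$, and $p=0$, then $\tau$ is the map of {\em\ref{sheaf} (c)}.
\end{lem}

\begin{proof}
Take a projective cubical hyperresolution of the whole diagram \cite[Expos\'e I, Th\'eor\`eme 2.15]{GNPP}. We get smooth semisimplicial schemes $Y_\bullet\to Y$, functorial in $Y$. For $R$ smooth and projective over $X$, put
$$
\Lambda(R)=\bigoplus H^q(R_i,\cO_{R_i}),
$$
where $R_i$ runs over the connected components of $R$ which are over $P$. Apply $\Gr^0_F$ to the descent spectral sequence for cohomology with supports over $P$. By Lemma \ref{rat} (2), its $k$-th row becomes pure of weight $k$. Hence $\Hdg^p(Y)=H^p(\Lambda(Y_\bullet))$. In the same way $\Hdg^p(Y,T)$ is computed by the shifted cone of $\Lambda(Y_\bullet)\to\Lambda(T_\bullet)$.

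Let $\mathcal A(Y)$ be the complex of compactly supported sections of the Godement resolution of $\cF^q$ on $]Y[$. It is a contravariant functor of $Y$. By \ref{sheaf} (a), the shifted cone of $\mathcal A(Y)\to\mathcal A(T)$ computes $H^*_c(\,]Y[\,\setminus T^\an,\cF^q)$, which depends only on $Y\setminus T$. So $\mathcal A$ sends abstract blow-up squares to acyclic squares. A cubical hyperresolution is built from such squares. Therefore $\mathcal A(Y)\to\operatorname{Tot}\mathcal A(Y_\bullet)$ is a quasi-isomorphism.

For a component $R_i$ over $P$, the space $]R_i[\,=R_i^\an$ is compact. Thus \ref{sheaf} (c) gives a natural map $\Lambda(R)\to\mathcal A(R)$. The morphisms of complexes
$$
\Lambda(Y_\bullet)\longrightarrow\operatorname{Tot}\mathcal A(Y_\bullet)\overset{\sim}{\longleftarrow}\mathcal A(Y)
$$
are functorial on the diagram, and they induce $\tau$.
\end{proof}

The following is our main theorem.

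\begin{thm}\label{main}
Let $(X,\Delta)$ be an lc pair and let $P\in X$ be a closed point. If $P$ is an lc center, then
$$
\Gr^W_q\Gr^0_FH^{p+q}(L,\bC)\simeq H^p(\Sk(P),\cF^q)
$$
for all $p$ and $q$. If $P$ is not an lc center, then $\Gr^0_FH^k_P(X,\bC)=0$ for every $k$.
\end{thm}

\begin{proof}
For each lc center $Z$, choose $(\widetilde Z,\widetilde D)\to(Z',D')$ as in Lemma \ref{model}. We apply Lemma \ref{compare} to the diagram formed by all unions of lc centers of $X$ and all unions of strata of the pairs $(\widetilde Z,\widetilde D)$. For unions of lc centers $T_2\subset T_1$, we compose $\tau$ with the restriction to the closed set $\Sigma$ and get
\begin{equation}\label{tau}
\Hdg^p(T_1,T_2)\to H^p_c\bigl(\Sigma\,\cap\,]T_1[\,\setminus T_2^\an,\cF^q\bigr).
\end{equation}
We will show that \eqref{tau} is bijective. We can pass from $T_2$ to $T_1$ by adding one lc center at a time, in order of dimension. By \ref{centers}, excision, and the five lemma, we may assume that $(T_1,T_2)=(Z,\partial Z)$.

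Put $\overline{\mathcal C}=\overline{\mathcal C}(\widetilde Z,\widetilde D)$. It maps into $\Sigma$, because its dense subset $\mathcal C(\widetilde Z,\widetilde D)$ does. So we have a commutative diagram
$$
\begin{CD}
\Hdg^p(Z,\partial Z)@>>>H^p_c\bigl(\Sigma\,\cap\,]Z[\,\setminus(\partial Z)^\an,\cF^q\bigr)\\
@V{\alpha}VV @VV{\beta}V\\
\Hdg^p(\widetilde Z,\widetilde D)@>{\gamma}>>H^p_c\bigl(\overline{\mathcal C}\,\cap\,]\widetilde Z[\,\setminus\widetilde D^\an,\cF^q\bigr).
\end{CD}
$$
By Lemma \ref{model}, the two spaces on the right are the same set of valuations of $\bC(Z)$. They carry the same sheaf, so $\beta$ is bijective.

\setcounter{step}{0}
\begin{step}
We show that $\alpha$ is bijective. The morphism $Z'\setminus D'\to Z^\circ$ is projective and birational, and both varieties have rational singularities. By Lemma \ref{rat} (1) and \ref{eff}, we get $\Hdg^p(Z,\partial Z)\simeq\Hdg^p(Z',D')$. Next, we apply Lemma \ref{rat} (1) to each stratum of $(Z',D')$ and its resolution in $\widetilde Z$. The Mayer--Vietoris sequences then give $\Hdg^p(Z',D')\simeq\Hdg^p(\widetilde Z,\widetilde D)$.
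\end{step}

\begin{step}
We show that $\gamma$ is bijective. It suffices to prove that
$$
\Hdg^p(V)\to H^p_c\bigl(\overline{\mathcal C}\,\cap\,]V[\,,\cF^q\bigr)
$$
is bijective for every union $V$ of strata of $(\widetilde Z,\widetilde D)$. By excision and induction on the number of strata in $V$, we may assume that $V$ is a stratum.

The space $\overline{\mathcal C}\,\cap\,]V[$ is the union of those pieces $(0,\infty]^I$ of $\overline{\mathcal C}(V,\widetilde D_V)$ whose stratum is over $P$. The sheaf $\cF^q$ is constant on each of them, and
$$
H^*_c\bigl((0,\infty]^I,\bC\bigr)=0\quad\text{if } I\neq\emptyset .
$$
So only the trivial valuation of $\bC(V)$ can contribute. It lies in $]V[$ exactly when $V$ is over $P$, and it then contributes $H^q(V,\cO_V)$ in degree zero. The assertion now follows from Lemma \ref{rat} (2) and the last sentence of Lemma \ref{compare}.
\end{step}

\begin{step}
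We have proved that \eqref{tau} is bijective. If $P$ is not an lc center, we take $(T_1,T_2)=(X,\emptyset)$ and use that $\Sigma\,\cap\,]X[$ is empty.

Otherwise we take $(T_1,T_2)=(X,P)$. Let $j$ be the inclusion of $X\setminus P$. Since $i_P^!j_!\simeq i_P^*j_*[-1]$, we have $\Hdg^{p+1}(X,P)=T^{p,q}$. On the other hand, rescaling gives
$$
\Sigma\,\cap\,]X[\,\setminus P^\an\simeq\Sk(P)\times\mathbb R_{>0},
$$
and $\cF^q$ is pulled back from $\Sk(P)$. So the group $H^{p+1}_c$ of this space is $H^p(\Sk(P),\cF^q)$.\qedhere
\end{step}
\end{proof}

\begin{cor}\label{range}
Assume that $P$ is an lc center. Then $T^{p,q}=0$ unless
$$
0\leq p\leq d\quad\text{and}\quad0\leq q\leq\mu .
$$
Every simple Hodge substructure $H\subset\Gr^W_qH^k(L,\bQ)$ with $\Gr^0_FH_\bC\neq0$ is a direct summand of $H^q(\widetilde S,\bQ)$, where $\widetilde S$ is a resolution of the source. If $\mu=0$, then $\Gr^0_FH^k(L,\bC)\simeq H^k(\Sk(P),\bC)$ for every $k$.
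\end{cor}

\begin{proof}
The first and last assertions follow from Theorems \ref{structure} and \ref{main}. The long exact sequences and equivalences in the last proof show that $H$ occurs in $H^q(R,\bQ)$ for a stratum $R$ over $P$ of some $(\widetilde Z,\widetilde D)$. Apply \eqref{embed} to a point $v\in\Sk(P)\cap\mathcal C(\widetilde Z,\widetilde D)$ centered at $R$. The resulting injection $H^q(R,\cO)\to H^q(\widetilde S,\cO)$ is induced by a dominant rational map $V\times\bP^e\dashrightarrow R$, by restrictions, and by a birational map. So it is $\Gr^0_F$ of a morphism of rational Hodge structures. This morphism is nonzero on $H$, hence injective on $H$.
\end{proof}

\begin{cor}\label{CM}
Assume that $P$ is an lc center. Then $X$ is Cohen--Macaulay at $P$ if and only if it is Cohen--Macaulay on a punctured neighborhood of $P$ and
$$
H^p(\Sk(P),\cF^q)=0\quad\text{for }0<p+q<n-1 .
$$
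\end{cor}

\begin{proof}
We may assume that $X\setminus P$ is Cohen--Macaulay. Since $X$ is Du Bois \cite{KK}, we have $\Phi(\cH^k\bQ_X)=h^{-k}(\omega^\bullet_X)$. This sheaf is zero for $k\leq1$ by normality. For $2\leq k<n$ it is supported at $P$. By Lemma \ref{point}, its length is the dimension of $\Gr^0_FH^k_P(X,\bC)=\Gr^0_FH^{k-1}(L,\bC)$. Now apply Theorem \ref{main}.
\end{proof}

\begin{ex}
It is necessary to take the closure of $\Gamma$. Let $X\subset\mathbb A^4$ be defined by $wxyz+x^4+y^4+z^4=0$, with $\Delta=0$ and $P$ the origin. This is the cone over a quartic surface with one cusp. Here $\mu=0$ and $\Gamma\simeq\mathbb R^2$. The singular line adds one point, so $\Sk(P)$ is a $2$-sphere.
\end{ex}

\begin{rem}
The proof of Theorem \ref{main} gives the same formula for the link of $P$ in any union $T\ni P$ of lc centers, with $\Sk(P)\cap T^\an$ in place of $\Sk(P)$. If $T$ is a union of coordinate subspaces, this space is the associated simplicial complex. In this sense Theorem \ref{main} and Corollary \ref{CM} are analogues of Hochster's formula and Reisner's criterion.
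\end{rem}

\section{Ishii's invariant for arbitrary log canonical pairs}\label{sec5}

\begin{say}\label{twist}
After shrinking $X$ around $P$, we choose $r\geq1$ and a generator $\theta$ of the line bundle $\cO_X(r(K_X+\Delta))$. Put $U=X_{\mathrm{reg}}\setminus\Supp\Delta$. Let $U'\to U$ be the \'etale cyclic cover of $r$-th roots of $\theta$, and let $h:U'\to X$ be the induced map. On $U'$ there is a tautological $n$-form $\omega$ with $\omega^r=\theta$. The Galois group acts on it by a character $\chi$. We define $J(P)$ to be the $\chi^{-1}$-eigenspace of
$$
\Gr^0_FH^n_P(h_!\bQ_{U'}),
$$
with its weight filtration.

Suppose that $\Delta=0$ and $K_X$ is Cartier, and take $r=1$. Since $\dim(X\setminus U)\leq n-2$, we have $\cH^nh_!\bQ_U\simeq\cH^n\bQ_X$. Lemma \ref{point} then gives
$$
J(P)=\Gr^0_FH^n_P(X,\bC)=\Gr^0_FH^{n-1}(L,\bC).
$$
For an isolated singularity, this is the space whose weight defines Ishii's type.
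\end{say}

We compute the weights along all lc centers at once. Put
$$
M=\bD\cH^nh_!\bQ_{U'}=\cH^0h_*\bQ_{U'}[n](n).
$$
Then $F_0M$ is a sheaf of $n$-forms on $U'$. Let $\mathcal I_w$ be the ideal sheaf of the reduced union of the lc centers $Z$ with $\mu(Z)<w$.

\begin{prop}\label{ideals}
The $\chi$-eigensheaf of $F_0W_{-w}M$ is $\mathcal I_w\,\omega$ for every $w$.
\end{prop}

\begin{proof}
Take a log resolution $f:Y\to X$ which is an isomorphism over $U$, such that $G=Y\setminus U$ is an snc divisor. Write $K_Y+\Delta_Y=f^*(K_X+\Delta)$, and let $\Delta_Y^{=1}$ be the part with coefficient one. The set $\mathcal C(Y,\Delta_Y^{=1})$ does not depend on the log resolution. The largest rational rank of its points with center $Z$ is $n-\mu(Z)$. So $\mu(Z)$ is also the least dimension of a stratum of $(Y,\Delta_Y^{=1})$ with image $Z$.

The normalization of $Y$ in $U'$ is toroidal. Let $Y'$ be a projective toroidal resolution of it with snc boundary $G'$, and let $\pi:Y'\to Y$ and $g:Y'\to X$ be the induced maps. We have $K_{Y'}+G'=\pi^*(K_Y+G)$. The map $\pi$ sends strata onto strata, and each stratum of $(Y,G)$ is the image of a stratum of the same dimension.

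Let $j:U'\to Y'$ be the inclusion and put $N=j_*\bQ_{U'}[n](n)$. Then $F_0N=\omega_{Y'}(G')$. Its subsheaf $F_0W_{-w}N$ is generated locally by the forms with poles along at most $n-w$ components. In other words, it consists of the sections which vanish on all strata of dimension less than $w$. The module $W_{-w}M$ is the image of $\cH^0g_*W_{-w}N$ in $M=\cH^0g_*N$ \cite[2.14, 2.15]{S2}. By strictness,
$$
F_0W_{-w}M=g_*F_0W_{-w}N .
$$

A $\chi$-eigenform can be written as $\varphi\omega$ with $\varphi\in\bC(X)$. As a rational section of $\omega_{Y'}(G')$, it has the divisor
$$
\pi^*(\operatorname{div}\varphi+G-\Delta_Y).
$$
The divisor $G-\Delta_Y$ is effective, and its non-exceptional coefficients are less than one. So the section is regular if and only if $\varphi\in\cO_X$. In that case, it vanishes on a stratum $V'$ if and only if $\varphi$ vanishes on $g(V')$ or $\pi(V')\subset\Supp(G-\Delta_Y)$. The strata of $(Y,G)$ not contained in $\Supp(G-\Delta_Y)$ are those of $(Y,\Delta_Y^{=1})$. Hence $\varphi\omega$ lies in $F_0W_{-w}M$ exactly when $\varphi\in\mathcal I_w$.
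\end{proof}

\begin{thm}\label{top}
Let $(X,\Delta)$ be an lc pair and let $P\in X$ be a closed point. Then
$$
\Gr^W_wJ(P)\simeq
\begin{cases}
\bC&\text{if $P$ is an lc center and $w=\mu(P)$,}\\
0&\text{otherwise.}
\end{cases}
$$
\end{thm}

\begin{proof}
By Lemma \ref{point} and Proposition \ref{ideals}, $\Gr^W_wJ(P)$ is dual to the space of sections of $\mathcal I_w/\mathcal I_{w+1}$ supported at $P$. The scheme defined by $\mathcal I_{w+1}$ is reduced. So this space is one-dimensional if $P$ is an isolated point of that scheme and $\mathcal I_w$ is trivial at $P$, and it is zero otherwise. The first case forces $P$ to be an lc center with $\mu(P)=w$. The converse follows from (K1).
\end{proof}

We finally return to the singularities of \cite{F}. Here $\Sk(P)=\Gamma$ is the dual complex of the essential divisor.

\begin{thm}\label{isolated}
Let $P\in X$ be an isolated lc singularity with index one which is not log terminal, and let $f:Y\to X$ be a resolution.
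\begin{itemize}
\item[(1)] For every $k>0$, there is an isomorphism of vector spaces
$$
R^kf_*\cO_Y\simeq\bigoplus_{q=0}^{\mu}H^{k-q}\bigl(\Gamma,u_*(\cF^q|_{\Gamma_1})\bigr).
$$
\item[(2)] We have $t^{0,0}=1$ and $t^{p,q}=t^{d-p,\mu-q}$.
\item[(3)] Suppose that $\mu>0$ and $H^q(S,\cO_S)=0$ for $0<q<\mu$, as is the case when $\mu=1$. Then
$$
R^kf_*\cO_Y\simeq H^k(\Gamma,\bC)\oplus H_{n-1-k}(\Gamma,\bC)
$$
for $k>0$. So $P\in X$ is Gorenstein if and only if $\Gamma$ has the rational homology of a point.
\end{itemize}
\end{thm}

\begin{proof}
The construction in Lemma \ref{model} for $Z=X$ gives a dlt blow-up whose boundary $D'$ is the inverse image of $P$. By \cite[Proposition 2.4, 4.6, Remark 4.8]{F}, $D'$ is connected, Cohen--Macaulay, and Du Bois, with $\omega_{D'}\simeq\cO_{D'}$, and $R^kf_*\cO_Y\simeq H^k(D',\cO_{D'})$ for $k>0$. By Lemma \ref{rat} (2), the map $H^k(D')\to H^k(L)$ is bijective on $\Gr^0_F$. So (1) follows from Theorems \ref{structure} and \ref{main}.

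Deligne's splitting makes $H^*(D',\cO_{D'})=\bigoplus T^{p,q}$ a bigraded algebra. By Theorem \ref{top}, its part of degree $n-1$ is $T^{d,\mu}$. Serre duality therefore pairs $T^{p,q}$ perfectly with $T^{d-p,\mu-q}$. This gives (2).

In (3), only $q=0$ and $q=\mu$ contribute, by Theorem \ref{structure} (1). We have $T^{k,0}\simeq H^k(\Gamma,\bC)$, and $T^{k-\mu,\mu}$ is dual to $T^{n-1-k,0}$. The last assertion follows from Corollary \ref{CM}, since $\dim\Gamma\leq n-2$.
\end{proof}

The next proposition shows that the rectangle in Corollary \ref{range} cannot be made smaller at any position. It also shows that, for fixed $n$ and $\mu$, the relations in Theorem \ref{isolated} (2) generate all the affine linear relations among the $t^{p,q}$ in this rectangle.

\begin{prop}\label{sharp}
Let $n\geq2$, $0\leq\mu\leq n-1$, and $d=n-1-\mu$. The following polynomials occur as $\sum t^{i,j}x^iy^j$ for $n$-dimensional isolated lc singularities with index one and $\mu(P)=\mu$:
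$$
1+x^dy^\mu\quad\text{and}\quad(1+x^py^q)(1+x^{d-p}y^{\mu-q}).
$$
Here $0\leq p\leq d$, $0\leq q\leq\mu$, and $(p,q)\neq(0,0),(d,\mu)$.
\end{prop}

\begin{proof}
Put $a=p+q+1$ and $b=n+1-a$. Let $E_1=\{F_1=0\}\subset\bP^a$ be a general union of $p$ hyperplanes and a hypersurface of degree $q+2$. Then $H^*(E_1,\cO)$ is one-dimensional in degrees $0$ and $p+q$ and zero elsewhere. The top class has weight $q$ by \cite[Theorem 5.2]{F}. Define $E_2=\{F_2=0\}\subset\bP^b$ in the same way from $(d-p,\mu-q)$.

Let $z$ be the tautological section on the total space of $\cO(-1,-1)$ over $\bP^a\times\bP^b$. In this total space, consider
$$
Y=\{F_1+zG_1=F_2+zG_2=0\},
$$
where $G_1$ and $G_2$ are general of bidegrees $(a+2,1)$ and $(1,b+2)$. The equation $z=0$ cuts out the reduced Cartier divisor $E=E_1\times E_2$ on $Y$, and $Y\setminus E$ is smooth by Bertini's theorem. So $Y$ is a normal local complete intersection of dimension $n$. We replace it by the connected component containing $E$. Adjunction gives $K_Y+E\sim0$. Since $E$ is semi-log canonical, $(Y,E)$ is lc by inversion of adjunction \cite{Ka}. It follows that $Y$ is klt.

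Contracting the zero section and normalizing, we obtain a birational morphism $Y\to X$ which contracts exactly $E$ to a point $P$. Then $K_X\sim0$, and $K_X$ pulls back to $K_Y+E$. Thus $P\in X$ is an isolated lc singularity with index one, and $P$ is an lc center. By Lemma \ref{rat} (2), we have $\Gr^0_FH^*(L,\bC)\simeq H^*(E,\cO_E)$, compatibly with weights. The K\"unneth formula gives the second polynomial, and Theorem \ref{top} gives $\mu(P)=\mu$.

For the first polynomial, we use the same construction with the single factor $\bP^n$ and $(p,q)=(d,\mu)$.
\end{proof}

\end{document}
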